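\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\et}{{\text{\rm \'et}}}
\newcommand{\fppf}{{\mathrm{fppf}}}
\newcommand{\CC}[1]{\mathsf{CC}_{#1}}
\newcommand{\DC}[1]{\mathsf{DC}_{#1}}
\newcommand{\GC}{\mathsf{GC}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
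\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator*{\colim}{colim}

\title{Postnikov completeness of the flat and \'etale topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fppf topos of a nonempty scheme is never Postnikov complete, and that the \'etale topos of a scheme is Postnikov complete only if it is generated by objects of finite cohomological dimension. The obstruction in both cases is a weak axiom of countable choice.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $\infty$-topos is Postnikov complete when it can be recovered from its truncated objects. The additive counterpart of this property is the left completeness of the derived category. For hypersheaves on a site, two kinds of hypotheses are known to guarantee both. One is a uniform local bound on the dimension \cite{Jar,MV,HTT}. The other is repleteness \cite{BS,MR}. Anel and Barton \cite{AB} showed that bounded homotopy dimension and repleteness act through a single axiom $\CC d$, which asks that countable products of $(d-1)$-connected maps be surjections.

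These criteria apply to the fpqc and pro-\'etale topoi, and to the \'etale topoi of schemes satisfying the usual finiteness assumptions. They do not decide the case of the fppf topos, and they do not say whether the finiteness assumptions are needed. We address both points, starting with the fppf topos.

\begin{theorem}\label{thm:flat}
Let $X$ be a nonempty scheme. Some fppf hypersheaf of spaces on $X$ is not the limit of its Postnikov tower, and some complex of abelian fppf sheaves on $X$ is not the limit of its truncations. Consequently $\widehat{X_\fppf}$ is not Postnikov complete, it satisfies $\CC d$ for no finite $d$, and $D(X_\fppf)$ is not left complete.
\end{theorem}

\begin{theorem}\label{thm:flatdim}
A noetherian scheme has finite fppf cohomological dimension if and only if it is a finite disjoint union of spectra of perfect fields of finite cohomological dimension.
\end{theorem}

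For instance, Theorem~\ref{thm:flat} applies to $\Spec\bC$, and each of $\mathbb A^1_\bC$, $\Spec\ZZ$ and $\Spec\bC[\epsilon]/(\epsilon^2)$ has nonzero fppf cohomology in every degree, for suitable coefficients. Theorem~\ref{thm:flat} also holds for the syntomic topology (Remark~\ref{rem:sites}).

For the \'etale topos, the dimension criterion has a converse. Call a ring, or its spectrum, \emph{nonreal} if $-1$ is a sum of squares in it. Every scheme has an \'etale cover by nonreal affine schemes.

\begin{theorem}\label{thm:etale}
Let $X$ be a scheme, and consider the following conditions.
\begin{enumerate}
\item $\widehat{X_\et}$ satisfies $\CC d$ for some finite $d$.
\item $\widehat{X_\et}$ is Postnikov complete.
\item Every object of $\widehat{X_\et}$ is the limit of its Postnikov tower.
\item $D(X_\et)$ is left complete.
\item Every object of $D(X_\et)$ is the limit of its truncations.
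\item Every nonreal affine \'etale $X$-scheme has finite \'etale cohomological dimension.
\end{enumerate}
Each of (1)--(4) implies (6), and (5) is equivalent to (6).

Suppose moreover that $X$ is noetherian of finite Krull dimension, and that all but finitely many primes are invertible on $X$. Then the six conditions are equivalent, and they hold if and only if the residue fields of $X$ have bounded virtual cohomological dimension.
\end{theorem}

The second part covers all finite-dimensional noetherian schemes over a field or a local ring. For their \'etale topoi, the sufficient condition of \cite[Theorem 1.1]{AB} is therefore also necessary. We do not know whether (6) implies (2) for an arbitrary scheme.

That bounded dimension implies (2) and (4) is classical; see \cite{CM,Mattis} for recent accounts. In the other direction, the earlier results known to us are examples. They go back to \cite[Example 2.1.30]{MV} and \cite{Nee}, and the closest is in \cite[\S3.3]{BS}, where left completeness is shown to fail for fields with cohomology classes of unbounded degree and unbounded order, such as $\bC(x_1,x_2,\dots)$. We know of no earlier result of this kind for the fppf topology over a general base.

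The proofs use a consequence of convergence which we call \emph{graded choice}: given one cohomology class in each positive degree, a single cover kills all of them. We test it on the powers of the class $e_W$ that obstructs the linear splitting of a cover $W$. In the \'etale topos these classes are locally nilpotent, and graded choice turns nilpotence into a bound on the dimension. In the fppf topos they are typically not nilpotent. This comes from a general criterion, Theorem~\ref{thm:fork}, which produces cohomology in all degrees from binary trees of points and is proved with Ramsey's theorem.

As a further application of this criterion, we compute the projective dimension of the free light condensed abelian group on any compact metrizable space: it is $0$ or $\infty$ (Theorem~\ref{thm:light}). We also answer \cite[Question 3.12]{AB} negatively for $d\ge2$ (Proposition~\ref{prop:envelope}). An appendix recalls the proof of the classical criterion.

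\paragraph{Conventions.}
We follow \cite{AB} for connectivity, homotopy dimension and the axioms $\CC d$ and $\DC d$. In particular, the $(-1)$-connected maps are the surjections, which we also call \emph{covers}. An $\infty$-topos is \emph{Postnikov convergent} if every object is the limit of its Postnikov tower. It is \emph{Postnikov complete} if it is the limit of its subcategories of $n$-truncated objects.

For a 1-topos $\cE$, we write $\widehat\cE$ for the hypercompletion of its $\infty$-topos envelope, and $D(\cE)$ for the unbounded derived $\infty$-category of abelian sheaves. We say that $D(\cE)$ is \emph{left convergent} if $M=\lim\tau^{\ge-n}M$ for all $M$, and \emph{left complete} if $D(\cE)=\lim D^{\ge-n}(\cE)$. Completeness implies convergence in both settings.

The \emph{cohomological dimension} $\cd(U)$ of an object $U$ is that of $\cE_{/U}$, with respect to all abelian sheaves. We write $\cd_\ell$ for the variant with $\ell$-power torsion coefficients. The \emph{virtual cohomological dimension} of a field $k$ is $\sup_\ell\cd_\ell k(\sqrt{-1})$. For a scheme $X$, we denote by $X_\et$ the small \'etale topos, and by $X_\fppf$ the topos of fppf sheaves on schemes locally of finite presentation over $X$.

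\section{Obstructions to choice}

\subsection{Graded choice}

A cohomology class of positive degree vanishes on some cover. The following axiom asks that this cover can be chosen uniformly for certain countable families.

\begin{definition}[Graded choice]
A 1-topos $\cE$ satisfies \emph{graded choice} ($\GC$) if, for every object $U$, all abelian sheaves $A_1,A_2,\dots$ in $\cE$ and all classes $\alpha_n\in H^n(U,A_n)$, there is a cover $V\to U$ on which every $\alpha_n$ vanishes.
\end{definition}

The next lemma isolates the argument behind the examples of \cite{MV,Nee,BS}.

\begin{lemma}\label{lem:GC}
If $\widehat\cE$ is Postnikov convergent, or if $D(\cE)$ is left convergent, then $\cE$ satisfies $\GC$.
\end{lemma}
\begin{proof}
Put $Y=\colim_N\prod_{n\le N}K(A_n,n)$, where the transition maps are given by the base points. This object is connected, and its $N$-truncation is $\prod_{n\le N}K(A_n,n)$. If it is the limit of its Postnikov tower, then $\prod_nK(A_n,n)$ is connected. The map $U\to\prod_nK(A_n,n)$ defined by the $\alpha_n$ is then null on a cover. For $D(\cE)$, use $\bigoplus_nA_n[n]$ in place of $Y$.
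\end{proof}

\begin{lemma}\label{lem:slice}
Let $U$ be an object of $\cE$ whose diagonal is a complemented subobject of $U\times U$. If $\cE$ satisfies $\GC$, then so does $\cE_{/U}$.
\end{lemma}
\begin{proof}
Let $j:U\to1$ be the projection and $A$ an abelian sheaf on $U$. The diagonal splits off $A$ as a direct summand of $j^*j_!A=\mathrm{pr}_{2!}\,\mathrm{pr}_1^*A$. So $H^n(U',A)$ is a direct summand of $H^n(U',j_!A)$, naturally in $U'\to U$.
\end{proof}

\subsection{The classes of a cover}

Let $W\to U$ be a cover in $\cE$, and let $W^{[k]}$ be the fiber product of $k+1$ copies of $W$ over $U$. The sheaves $P_k=\ZZ[W^{[k]}]$ form the \v Cech resolution of $\ZZ[U]$. Put $Z_0=\ZZ[U]$, and for $n\ge1$ let $Z_n$ be the image of $\partial:P_n\to P_{n-1}$.

\begin{definition}
A class in $H^n(U,A)$ is \emph{carried by $W$} if it is represented by a \v Cech cocycle $P_n\to A$. We denote by $\theta^n(W/U)\in H^n(U,Z_n)$ the class of the cocycle $\partial:P_n\to Z_n$.
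\end{definition}

Every cocycle $P_n\to A$ factors through $Z_n$, so every class carried by $W$ is an image of $\theta^n(W/U)$. Up to sign, $\theta^n(W/U)$ is the class of the extension obtained by splicing the sequences
\begin{equation}\label{eq:cech}
0\to Z_{j+1}\to P_j\to Z_j\to0\qquad(0\le j<n).
\end{equation}

Suppose now that $U=1$. The kernel $K_W$ of $\ZZ[W]\to\ZZ$ is flat, and the sequence $0\to K_W\to\ZZ[W]\to\ZZ\to0$ defines a map $e_W:\ZZ\to K_W[1]$ in $D(\cE)$. We write $e_W^n\in H^n(1,K_W^{\otimes n})$ for its tensor powers. This is the topos version of the class used by Schwarz and Berstein to study sectional category \cite{Sch,Ber}. Its nilpotence is analogous to descendability \cite{Mathew}.

\begin{lemma}\label{lem:powers}
Let $V$ and $W$ be covers of $1$.
\begin{enumerate}
\item If $e_W^n=0$, then every class of degree $n$ carried by $W$ is zero.
\item If $e_W^k$ vanishes on $V$ and $e_V^N=0$, then $e_W^{kN}=0$.
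\end{enumerate}
\end{lemma}
\begin{proof}
(1) Prepending a vertex to a cycle defines a map $\ZZ[W]\otimes Z_j\to P_j$ which lifts the augmentation $\ZZ[W]\otimes Z_j\to Z_j$. So any map $K_W^{\otimes j}\to Z_j$ extends to a map from
\[
0\to K_W^{\otimes j+1}\to\ZZ[W]\otimes K_W^{\otimes j}\to K_W^{\otimes j}\to0
\]
to the sequence \eqref{eq:cech}. Starting with the identity of $\ZZ$, we obtain a map $K_W^{\otimes n}\to Z_n$ sending $e_W^n$ to $\pm\theta^n(W/1)$.

(2) The composite of $e_W^k$ with $\ZZ[V]\to\ZZ$ is zero, so $e_W^k=g\circ e_V$ for some map $g$ in $D(\cE)$. Hence $e_W^{kN}=\pm g^{\otimes N}\circ e_V^N=0$.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $\cE$ be a 1-topos satisfying $\GC$. Suppose that every cohomology class of $1$ is carried by some cover, and that every cover of $1$ is refined by a cover $V$ such that $e_V$ is nilpotent. Then $\cE$ has finite cohomological dimension.
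\end{proposition}
\begin{proof}
Suppose not. By dimension shifting, there are nonzero classes in every degree. For each $k\ge1$, choose one of degree $k^2$ and a cover $W_k$ carrying it. By Lemma~\ref{lem:powers}(1), we have $e_{W_k}^{k^2}\ne0$.

By $\GC$, there is a cover $V$ on which all the classes $e_{W_k}^k$ vanish. After refining $V$, we have $e_V^N=0$ for some $N$. Lemma~\ref{lem:powers}(2) then gives $e_{W_N}^{N^2}=0$, a contradiction.
\end{proof}

\subsection{Forks}

We now give a criterion for the classes $\theta^n$ to be nonzero. We fix a \emph{finitary site} $\cC$, that is, an essentially small category with finite limits and a pretopology whose covering families are finite. Let $\cE$ be its topos of sheaves.

A \emph{point} is a functor $p$ from $\cC$ to sets which preserves finite limits and sends covering families to jointly surjective families. Points extend to left exact cocontinuous functors on $\cE$, and natural transformations extend with them. Since the covering families are finite, an objectwise ultraproduct of points is a point.

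A \emph{point of} an object $V$ is a pair $\xi=(p,v)$ with $v\in p(V)$. A morphism of points of $V$ is a natural transformation preserving the chosen element. Given maps $W\to U\leftarrow V$ in $\cC$, we write $W(\xi)$ for the fiber of $p(W)\to p(U)$ over the image of $v$. It is functorial in $\xi$.

\begin{definition}[Forks]
Let $W\to U$ be a covering map and $V\to U$ any map in $\cC$. A \emph{fork of height $m$} consists of points $\xi_t$ of $V$, indexed by the binary words $t$ of length $\le m$, together with morphisms
\[
\xi_{t0}\longrightarrow\xi_t\longleftarrow\xi_{t1}\qquad(|t|<m),
\]
such that the images of $W(\xi_{t0})$ and $W(\xi_{t1})$ in $W(\xi_\emptyset)$ are disjoint. We say that $W$ \emph{forks over $V$} if there are forks of every finite height.
\end{definition}

\begin{example}
In a fork of height $m$, the set $W(\xi_\emptyset)$ has at least $2^m$ elements. So a cover whose fibers have bounded cardinality does not fork. This is the situation in the \'etale topos.
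\end{example}

\begin{theorem}\label{thm:fork}
If $W$ forks over $V$, then the restriction of $\theta^n(W/U)$ to $V$ is nonzero for every $n\ge1$. In particular, $V$ has infinite cohomological dimension, and so infinite homotopy dimension.
\end{theorem}

The third step of the proof follows the canonical Ramsey argument of Erd\H os and Rado \cite{ER}. The last step is the chain-level form of Sperner's lemma.

\begin{proof}
Suppose that $\theta^n(W/U)$ vanishes on $V$.

\emph{Step 1: a chain map with boundedly many terms.}
By Verdier's hypercovering theorem \cite[Tag 01H0]{Stacks}, there are a hypercover $V_\bullet\to V$, whose terms are formal coproducts of objects of $\cC$, a map $g:V_\bullet\to W^{[\bullet]}$ over $V\to U$, and a map $c:\ZZ[V_{n-1}]\to Z_n$ such that $c\partial=\partial g_n$.

We shall use only the face maps, in degrees $\le n$. We may then assume that each $V_k$ is a finite coproduct. Indeed, once finitely many components have been kept in each degree $<k$, the $k$th matching object is a finite coproduct of objects of $\cC$, and finitely many components of $V_k$ suffice to cover it.

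Define $\phi_k:\ZZ[V_k]\to P_k$ by
\[
\phi_k=g_k\quad(k<n-1),\qquad\phi_{n-1}=g_{n-1}-c,\qquad\phi_n=0.
\]
This is a chain map in degrees $\le n$, lying over $\ZZ[V]\to\ZZ[U]$. A section of $P_k$ over an object of $\cC$ becomes, on a finite covering family, a finite linear combination of sections of $W^{[k]}$. Hence there is an integer $r\ge1$ with the following property: for every point $p$, every $k\le n$ and every $x\in p(V_k)$, the chain $\phi(x)$ involves at most $r$ vertices in $p(W)$.

\emph{Step 2: a good branch.}
Take the ultraproduct of forks of heights $1,2,\dots$ along a nonprincipal ultrafilter. This gives a fork $\xi_t=(p_t,v_t)$ indexed by all finite binary words. Call a \emph{flag} a nonempty set $\sigma=\{\sigma_0<\dots<\sigma_k\}$ of words, totally ordered by extension, with $k\le n$.

In the fiber of $p_t(V_\bullet)$ over $v_t$, every boundary of a simplex of dimension $\le n$ has a filler. By induction on $k$, we can thus choose for each flag an element $x_\sigma\in p_{\sigma_0}(V_k)$ over $v_{\sigma_0}$, whose $i$th face is the image of $x_{\sigma\setminus\{\sigma_i\}}$. Choose also elements
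\[
f_1(\sigma),\dots,f_r(\sigma)\in p_{\sigma_0}(W)
\]
including all the vertices of $\phi(x_\sigma)$. For $s\le\sigma_0$, denote by $x^s_\sigma$ and $f_a^s(\sigma)$ the images of these elements at the point $p_s$.

The set $\Lambda\subseteq p_\emptyset(W)$ of all the $f_a^\emptyset(\sigma)$ is countable. For an infinite branch $z$, let $I_z$ be the intersection of the images of the maps $W(\xi_t)\to W(\xi_\emptyset)$, for $t$ on $z$. These sets are pairwise disjoint, and there are uncountably many branches. We fix a branch $z$ with $I_z\cap\Lambda=\emptyset$, and we identify the words on $z$ with $\NN$.

\emph{Step 3: assigning vertices.}
By Ramsey's theorem, there is an infinite set $H=\{h_0<h_1<\cdots\}\subseteq\NN$ with the following property. For $s\in H$ and flags $\sigma,\tau\subseteq H$ lying strictly above $s$, the truth values of
\[
f_a^s(\sigma)=f_b^s(\tau)\qquad\text{and}\qquad f_a^s(\sigma)\in W(\xi_s)
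\]
depend only on $a$, $b$ and the relative order of the elements of $\sigma$ and $\tau$. Put $h=h_0$. From now on, flags are contained in $H\setminus\{h\}$. Say that $(a,k)$ is \emph{internal} if $f_a^h(\sigma)\in W(\xi_h)$ for the flags $\sigma$ of dimension $k$.

If $(a,k)$ is internal, then $f_a^h$ is not constant on the flags of dimension $k$. For suppose that it has the constant value $w$. Given $s\in H$, choose $\sigma$ above $s$. Then $f_a^s(\sigma)$ lies in $W(\xi_s)$ and maps to $w$. So the image of $w$ in $W(\xi_\emptyset)$ lies in $I_z\cap\Lambda$, which is empty.

Any two flags of dimension $k$ are connected by moves that change one element without changing its position in the flag. So some move changes the value of $f_a^h$. Let $i(a,k)$ be its position. By the choice of $H$, \emph{every} move in position $i(a,k)$ changes the value of $f_a^h$.

Let $\Sigma=\{h_2,h_4,\dots,h_{2n+2}\}$. Suppose that $\sigma,\tau\subseteq\Sigma$ and that $f_a^h(\sigma)=f_b^h(\tau)\in W(\xi_h)$. Put $i=i(a,\dim\sigma)$. We claim that $\sigma_i\in\tau$. If not, replace $\sigma_i$ by its successor in $H$ to get a flag $\sigma'$. The pairs $(\sigma,\tau)$ and $(\sigma',\tau)$ have the same relative order, so $f_a^h(\sigma')=f_b^h(\tau)=f_a^h(\sigma)$. This contradicts the definition of $i$.

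It follows that there is a function $\lambda:W(\xi_h)\to\Sigma$ such that
\begin{equation}\label{eq:carrier}
\lambda(w)\in\tau\quad\text{whenever $w=f_b^h(\tau)$ with $\tau\subseteq\Sigma$.}
\end{equation}
Namely, if $w$ is of this form, choose one expression $w=f_a^h(\sigma)$ and put $\lambda(w)=\sigma_{i(a,\dim\sigma)}$. Define $\lambda$ arbitrarily elsewhere.

\emph{Step 4: the contradiction.}
The complex $p_h(P_\bullet)$ is a direct sum indexed by $p_h(U)$. The summand corresponding to the image of $v_h$ is the complex of ordered chains on the set $W(\xi_h)$. Project onto this summand, apply $\lambda$, and pass to the complex of oriented chains of the simplex with vertex set $\Sigma$. For $\sigma\subseteq\Sigma$, let $\psi(\sigma)$ be the image of $\phi(x^h_\sigma)$.

Then $\psi$ is an endomorphism of this complex which preserves the augmentation. By \eqref{eq:carrier}, the chain $\psi(\sigma)$ involves only vertices of $\sigma$, so it is a multiple of $\sigma$. Comparing boundaries, we find by induction on the dimension that $\psi(\sigma)=\sigma$. But $\psi(\Sigma)=0$, because $\phi_n=0$.

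The statement about homotopy dimension follows from \cite[Corollary 7.2.2.30]{HTT}.
\end{proof}

\begin{remark}
The same proof applies to a single tower $\cdots\to\xi_1\to\xi_0$ of points of $V$. It shows that if some $\theta^n(W/U)$ vanishes on $V$, then the images of the sets $W(\xi_j)$ in $W(\xi_0)$ have a common element. In logical terms, points are models of a coherent theory and covers are existential axioms. Finite dimension forces these axioms to have witnesses that survive in decreasing intersections of models.
\end{remark}

\section{Proofs of the main theorems}

\subsection{The flat topos}

When $X$ is quasi-compact and quasi-separated, $X_\fppf$ is the topos of sheaves on the finitary site of finitely presented $X$-schemes. If $R$ is a local ring over $X$ all of whose fppf covers have a section, then $T\mapsto\Hom_X(\Spec R,T)$ is a point of this site; compare \cite{GK}. We shall build forks out of such rings.

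Call a ring $B$ \emph{thin} if it has exactly one prime ideal and its residue field is separably closed. Call a $B$-algebra \emph{admissible} if it is flat, has exactly one prime ideal, and has a residue field algebraic over that of $B$. An admissible algebra is thin and faithfully flat, and its residue field extension is purely inseparable. It follows that admissible algebras are stable under composition, tensor products and filtered colimits. Finite free local $B$-algebras are admissible.

\begin{lemma}\label{lem:thin}
Let $B$ be a thin ring.
\begin{enumerate}
\item Every fppf cover of $\Spec B$ has a section over some finite free local $B$-algebra.
\item There is an admissible $B$-algebra $R$ all of whose fppf covers have a section.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \cite[Corollaire 17.16.2]{EGA}, the cover has a section over a $B$-algebra which is faithfully flat, finitely presented and quasi-finite. Since the maximal ideal of $B$ consists of nilpotents, this algebra is finite. It is thus free, and a finite product of local rings. Any one of the factors will do.

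(2) Let $B^+$ be the tensor product over $B$ of a set of representatives of the finite free local $B$-algebras. Put $B_0=B$, $B_{i+1}=B_i^+$ and $R=\colim B_i$. A finite free local $R$-algebra descends to a finite free $B_i$-algebra for some $i$. The latter is local, and so it maps to $B_{i+1}$. Hence the former has a retraction onto $R$, and we conclude by (1).
\end{proof}

\begin{proposition}\label{prop:flatfork}
Let $X$ be quasi-compact and quasi-separated, and let $W\to U\leftarrow V$ be maps of finitely presented $X$-schemes, with $W\to U$ an fppf cover. Suppose that there are a thin ring $B$ and a map $v:\Spec B\to V$ whose composite to $U$ does not lift to $W$. Then $W$ forks over $V$.
\end{proposition}
\begin{proof}
Let $R_0$ be given by Lemma~\ref{lem:thin}(2) for $B$. Inductively, let $R_{j+1}$ be given by the same lemma for the thin ring $R_j\otimes_BR_j$. We get two faithfully flat maps of $B$-algebras $\iota_0,\iota_1:R_j\to R_{j+1}$.

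Fix $m$. Let $\xi_t$ be the point of $V$ defined by $R_{m-|t|}$ and $v$, and let $\xi_{ti}\to\xi_t$ be induced by $\iota_i$. Writing $W_B=W\times_U\Spec B$, we have $W(\xi_t)=W_B(R_{m-|t|})$. All the maps between these sets are injective, by faithful flatness.

It remains to see that the images of $W_B(R_j)$ under $\iota_0$ and $\iota_1$ are disjoint. Suppose that $\iota_0(w_0)=\iota_1(w_1)$. By faithful flatness, this equality already holds in $W_B(R_j\otimes_BR_j)$. Applying the multiplication map gives $w_0=w_1$. By faithfully flat descent, this element comes from $W_B(B)$, which is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
We show that $X_\fppf$ does not satisfy $\GC$. The theorem then follows from Lemma~\ref{lem:GC} and, for $\CC d$, from \cite[Theorem 1.1]{AB}. By Lemma~\ref{lem:slice}, we may replace $X$ by a nonempty affine open subscheme $\Spec A$. Put
\[
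U=\Spec A[\epsilon]/(\epsilon^2),\qquad W_n=\Spec A[\epsilon,x]/(\epsilon^2,\,x^n-\epsilon).
\]
Each $W_n\to U$ is a finite free cover. Suppose that all the classes $\theta^n(W_n/U)$ vanish on a cover $V\to U$. After refinement, $V$ is an affine fppf cover of $U$.

Choose a map from $A$ to a separably closed field $k$. The ring $k[\epsilon]/(\epsilon^2)$ is thin, and its spectrum maps to $U$. By Lemma~\ref{lem:thin}(1), this map lifts to $v:\Spec B\to V$, where $B$ is finite free and local over $k[\epsilon]/(\epsilon^2)$. We have $\epsilon\ne0$ in $B$, and the maximal ideal $\fm$ of $B$ satisfies $\fm^n=0$ for some $n$.

An $n$th root of $\epsilon$ in $B$ would lie in $\fm$, which is impossible. So $W_n$ forks over $V$ by Proposition~\ref{prop:flatfork}. By Theorem~\ref{thm:fork}, the class $\theta^n(W_n/U)$ does not vanish on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flatdim}]
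Let $X$ be noetherian of finite fppf cohomological dimension. By Proposition~\ref{prop:flatfork} and Theorem~\ref{thm:fork}, every map to $X$ from the spectrum of a thin ring lifts to every finitely presented fppf cover of $X$. Let $x$ be a closed point.

Suppose that $\mathcal O_{X,x}$ is not a field. Choose a function $f$ on an affine neighborhood $X'$ of $x$ whose germ lies in $\fm_x\setminus\fm_x^2$. Let $B$ be the quotient of the strict henselization at $x$ by the square of its maximal ideal. Then $B$ is thin, and $f$ is a nonzero nilpotent element of $B$, so it is not a square there. Thus $\Spec B\to X$ does not lift to the cover $X'[\sqrt f]\sqcup(X\setminus\{x\})$, a contradiction.

So the local rings at all closed points are fields, and $X$ is a finite disjoint union of spectra of fields. If one of them contains an element which is not a $p$th power, where $p>0$ is its characteristic, then that element has no $p$th root in the separable closure. This gives the same contradiction. Hence the fields are perfect.

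Finally, let $k$ be a perfect field. Every fppf cover of a finite extension of $k$ is refined by an \'etale cover. So restriction of abelian sheaves to the small \'etale site is exact, and it preserves cohomology. Every \'etale sheaf is such a restriction. Therefore the fppf and \'etale cohomological dimensions of $k$ agree.
\end{proof}

\begin{remark}\label{rem:sites}
The points defined by the rings $R_j$ make sense on all $X$-schemes, so Theorem~\ref{thm:flat} also holds for larger fppf sites.

It holds as well for the small fppf site and for the small and big syntomic sites. Indeed, the maps $W_n\to U\to\Spec A$ are finite and syntomic, so the cocycles defining $\theta^n(W_n/U)$ give classes in each of these sites. The comparison map to the cohomology of $X_\fppf$ sends them to $\theta^n(W_n/U)$. No cover can therefore kill them all.
\end{remark}

\begin{remark}
The sequences \eqref{eq:cech} give a diagram $Z_0\to Z_1[1]\to Z_2[2]\to\cdots$ in $D(\cE)$ with zero colimit. If all the $\theta^n(W/U)$ are nonzero, then $\ZZ[U]$ is not a compact object of $D(\cE)$. So the fppf hypercohomology of a noetherian scheme of positive dimension does not commute with direct sums of unbounded complexes.
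\end{remark}

\subsection{The \'etale topos}

We use the following known results.
\begin{itemize}
\item[(E1)] On a noetherian affine scheme, every cohomology class of an abelian \'etale sheaf is carried by an \'etale cover \cite{Artin}, \cite[Theorem III.2.17]{Milne}.
\item[(E2)] Let $Y$ be a strictly henselian noetherian local scheme of dimension $\delta>0$, and let $\ell$ be a prime invertible on $Y$. Then every open subscheme of $Y$ has $\cd_\ell\le2\delta-1$. This is a theorem of Gabber \cite[Expos\'e XVIII$_A$, Theorem 1.1]{ILO}.
\item[(E3)] If a nonreal field $L$ is finite and separable over $k$, then $\cd_\ell L=\cd_\ell k(\sqrt{-1})$. This follows from \cite{Serre65}, since the absolute Galois group of a nonreal field is torsion-free. A nonreal field of transcendence degree $\le\delta$ over its prime field, if finitely generated, has $\cd_\ell\le\delta+2$. A field of characteristic $\ell$ has $\cd_\ell\le1$ \cite[Chapter II]{SerreGC}.
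\item[(E4)] If $Y$ is noetherian of dimension $\le\delta$ and all its residue fields have $\cd_\ell\le c$ for all $\ell$, then $\cd(Y)\le\delta+c+1$. This is the Leray spectral sequence for the map to the Nisnevich topos; see \cite[Corollary 3.29]{CM}.
\end{itemize}
The rings $\ZZ[1/2,\sqrt{-1}]$ and $\ZZ[1/3,\omega]$, where $\omega^2+\omega+1=0$, are nonreal and form an \'etale cover of $\Spec\ZZ$. So the nonreal affine \'etale $X$-schemes generate $X_\et$.

\begin{lemma}\label{lem:approx}
Let $U$ be a nonreal affine scheme. Every \'etale cohomology class of $U$ is carried by a cover, and $e_V$ is nilpotent for every affine \'etale cover $V\to U$.
\end{lemma}
\begin{proof}
Write $U=\lim U_i$, where the $U_i$ are the spectra of the finitely generated nonreal subrings of $\mathcal O(U)$, with projections $q_i:U\to U_i$. For an abelian sheaf $A$, we have $A=\colim q_i^*q_{i*}A$, and so $H^n(U,A)=\colim H^n(U_i,q_{i*}A)$ \cite[Tag 09YQ]{Stacks}. The first assertion now follows from (E1).

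The cover $V$ is the pullback of an \'etale cover $V_i\to U_i$ for some $i$. By (E3) and (E4), the scheme $U_i$ has finite cohomological dimension. So $e_{V_i}$ is nilpotent, and so is its pullback $e_V$.
\end{proof}

\begin{lemma}\label{lem:leftconv}
If a 1-topos $\cE$ is generated by objects of finite cohomological dimension, then $D(\cE)$ is left convergent. No uniform bound is needed.
\end{lemma}
\begin{proof}
Let $\cd(U)\le d$, and let $M$ be a complex concentrated in degrees $<-d$. We claim that every map $\ZZ[U]\to M$ in $D(\cE)$ is zero.

Such a map is represented by a chain map $Q\to M$, where $Q\to\ZZ[U]$ is a resolution concentrated in degrees $\le0$. The chain map vanishes on the subcomplex $Q'$ formed by the terms of degree $\ge-d$. The cone of $Q'\to Q$ has the form $N[d+1]$ for a sheaf $N$. Since $H^{d+1}(U,N)=0$, the map $Q'\to\ZZ[U]$ has a section in $D(\cE)$. This proves the claim.

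For an arbitrary complex $M$, it follows that $R\Gamma(U,\tau^{<-n}M)$ has no cohomology in degrees $\ge d-n$. So $M\to\lim\tau^{\ge-n}M$ induces an isomorphism on $R\Gamma(U,-)$. As the objects $U$ generate, this map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:etale}]
We have (1)$\Rightarrow$(2) by \cite[Theorem 1.1]{AB}, and (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are formal. By Lemma~\ref{lem:GC}, each of (3) and (5) implies that $X_\et$ satisfies $\GC$.

Assume $\GC$, and let $U$ be a nonreal affine \'etale $X$-scheme. The map $U\to X$ is separated and \'etale, so its diagonal is open and closed. By Lemma~\ref{lem:slice}, $U_\et$ satisfies $\GC$. By Lemma~\ref{lem:approx} and Proposition~\ref{prop:converse}, $\cd(U)$ is finite. This proves (6). Conversely, (6)$\Rightarrow$(5) is Lemma~\ref{lem:leftconv}.

Suppose now that $X$ is noetherian of dimension $\delta<\infty$, with finitely many non-invertible primes, and that (6) holds. Let $U$ be a nonreal affine \'etale $X$-scheme. As $\ell$ ranges over the primes, there are only finitely many distinct schemes $U[1/\ell]$. So there is an integer $c$ with $\cd(U[1/\ell])\le c$ for all $\ell$.

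Let $y\in U[1/\ell]$, and let $Y$ be its reduced closure in $U[1/\ell]$. Then $\cd(Y)\le c$. For an open immersion $j:Y'\to Y$ and an $\ell$-power torsion sheaf $F$ on $Y'$, we have $R^bj_*F=0$ for $b>2\delta$ by (E2). Hence $\cd_\ell(Y')\le c+2\delta$. Passing to the limit over the nonempty affine $Y'$ gives $\cd_\ell k(y)\le c+2\delta$. At the remaining points of $U$, the residue field has characteristic $\ell$, and $\cd_\ell k(y)\le1$. Finitely many such $U$ cover $X$. By (E3), the residue fields of $X$ have bounded virtual cohomological dimension.

Conversely, assume this bound. By (E3) and (E4), there is a single $d\ge2$ such that all nonreal affine \'etale $X$-schemes have cohomological dimension $\le d$. Proposition~\ref{prop:classical} gives (2) and (4), and shows that $\widehat{X_\et}$ has enough objects of homotopy dimension $\le d$. Then (1) holds by \cite[Proposition 2.37]{AB}.
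\end{proof}

\begin{remark}
The criterion by residue fields needs some hypothesis on $X$. For $X=\coprod_d\mathbb A^d_\bC$, the category $\widehat{X_\et}$ is a product of Postnikov complete $\infty$-topoi. So it is Postnikov complete, although the residue fields have unbounded dimension.
\end{remark}

\begin{question}
Does condition (6) of Theorem~\ref{thm:etale} imply condition (2) for every scheme?
\end{question}

Condition (1) of Theorem~\ref{thm:etale} is sensitive to hypercompletion, already for a field with absolute Galois group $\ZZ_p$. The next proposition answers \cite[Question 3.12]{AB}, and the question in \cite[Remark 2.15]{AB}, in the negative for $d\ge2$.

\begin{proposition}\label{prop:envelope}
Let $\mathcal X$ be the $\infty$-topos envelope of the 1-topos of continuous $\ZZ_p$-sets. For $2\le d<\infty$, the $(d+1)$-topos $\mathcal X^{\le d}$ has enough objects of homotopy dimension $\le2$, and so satisfies $\DC2$. Its envelope $\mathcal X$ does not satisfy $\CC\infty$.
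\end{proposition}
\begin{proof}
The orbits $O_k=\ZZ_p/p^k$ have cohomological dimension $2$. The first assertion follows from Proposition~\ref{prop:classical} and \cite[Proposition 2.37]{AB}, since hypercompletion does not change the truncated objects.

The $\infty$-topos $\mathcal X$ is not hypercomplete \cite[Warning 7.2.2.31]{HTT}. As the orbits generate it, some $\infty$-connected object over an orbit has a non-contractible space of sections. Taking iterated path objects as in \cite[Section 4]{AB}, we get one with no section. All the slices $\mathcal X_{/O_k}$ are equivalent to $\mathcal X$, so for every $k$ there is an $\infty$-connected map $Y_k\to O_k$ with no section.

Let $Y_k'\in\mathcal X$ be its direct image. Locally, $Y_k'$ is a finite product of $\infty$-connected objects, so it is $\infty$-connected. It has no section over $O_k$, since the counit would then give a section of $Y_k$. Thus $\prod_kY_k'$ has no section over any orbit, and it is not inhabited.
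\end{proof}

\section{A topos with choice but without finite dimension}

Light condensed sets are the sheaves on the finitary site of compact metrizable spaces, with the finite jointly surjective families as covers. This topos is replete, so its hypersheaves are Postnikov complete; see \cite[Example 2.38]{AB}. We show that, unlike in Theorem~\ref{thm:etale}, no finiteness of dimension lies behind this. We write $S^{(m)}$ for the $m$th Cantor--Bendixson derivative of a space $S$.

\begin{theorem}\label{thm:light}
Let $S$ be a compact metrizable space. The light condensed abelian group $\ZZ[S]$ is projective if $S^{(m)}=\emptyset$ for some finite $m$. Otherwise it has infinite projective dimension.
\end{theorem}

In particular, no compact metrizable space surjecting onto the Cantor set has finite homotopy dimension in this topos. The threshold is familiar from Amir's theorem that the Banach space $C(\omega^\omega)$ is not separably injective \cite{Amir}. See \cite[Appendix to Lecture III]{CS} for the relation between such questions in degree one, and \cite{BL} for higher-degree results on non-metrizable spaces, obtained by set-theoretic methods.

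The \emph{standard point} at $s\in S$ is the underlying set functor, equipped with the element $s$.

\begin{lemma}\label{lem:lightfork}
Let $s\in S^{(m)}$. There are a closed cover $(F_\mu)$ of $S$, indexed by the binary words of length $m$, and points $\xi_t=(p_t,v_t)$ of $S$ for $|t|\le m$, with morphisms $\xi_{ti}\to\xi_t$, such that:
\begin{enumerate}
\item $\xi_\emptyset$ is the standard point at $s$;
\item if $v_t\in p_t(F_\mu)$, then $\mu$ extends $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m=0$, take $F_\emptyset=S$. For $m>0$, choose distinct points $s_j\in S^{(m-1)}\setminus\{s\}$ converging to $s$, and pairwise disjoint open neighborhoods $O_j$ of them. By induction, we have data $F^j_\mu$ and $\xi^j_t=(p^j_t,v^j_t)$ for each $s_j$. For $i\in\{0,1\}$, let $F_{i\mu}$ be the complement of the open set
\[
\bigcup_{j\not\equiv i}O_j\ \cup\ \bigcup_{j\equiv i}\,(O_j\setminus F^j_\mu),
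\]
where congruences are modulo $2$. These sets form a closed cover of $S$.

Write $S=B\cup B'$, where $B$ and $B'$ are closed, $B\subseteq O_j$ and $s_j\notin B'$. Since $\xi^j_t$ maps to the standard point at $s_j$, the element $v^j_t$ is not in $p^j_t(B')$, so it is in $p^j_t(B)$. It follows that $v^j_t\in p^j_t(F_{i\mu})$ only if $j\equiv i$ and $\mu$ extends $t$.

For each $i$, fix a nonprincipal ultrafilter on the integers $j\equiv i$, and let $\xi_{it}$ be the ultraproduct of the $\xi^j_t$. These points satisfy (2). For $t=\emptyset$, the functor $p_i$ sends a compact space to an ultrapower of its underlying set, and $v_i$ is the class of $(s_j)$. Taking limits along the ultrafilter defines a morphism from $\xi_i$ to the standard point at $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
If some $S^{(m)}$ is empty, then $S$ is a finite disjoint union of spaces $(\NN\cup\{\infty\})^k$, by the Mazurkiewicz--Sierpi\'nski classification of countable compact spaces. The group $\ZZ$ is projective, and $\ZZ[\NN\cup\{\infty\}]$ is internally projective by a theorem of Clausen and Scholze (see \cite{RC}). Hence $\ZZ[S]$ is projective.

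Otherwise, Lemma~\ref{lem:lightfork} gives for every $m$ a cover $W_m=\coprod_\mu F_\mu\to S$ with a fork of height $m$. Let $W$ be the fiber product of all the $W_m$ over $S$. It is compact metrizable and surjects onto $S$. Since $W$ maps to $W_m$, a fork for $W_m$ is a fork for $W$. By Theorem~\ref{thm:fork}, the class $\theta^n(W/S)\in\mathrm{Ext}^n(\ZZ[S],Z_n)$ is nonzero for all $n\ge1$.
\end{proof}

\appendix
\section{Bounded dimension and Postnikov completeness}

This appendix records the classical criterion \cite{Jar,MV,CM} in the form used above.

\begin{proposition}\label{prop:classical}
Let $d\ge2$, and let $\cE$ be a 1-topos generated by objects of cohomological dimension $\le d$. Then $\widehat\cE$ is Postnikov complete, these objects have homotopy dimension $\le d$ in $\widehat\cE$, and $D(\cE)$ is left complete.
\end{proposition}
\begin{proof}
Let $Y_\bullet$ be a formal Postnikov tower with limit $Y$, let $U$ be one of the generators, and let $n\ge d-1$. The pullback of $Y_{n+1}\to Y_n$ along a map $U\to Y_n$ is a gerbe, banded by an abelian sheaf $A$ on $U$ and classified by an element of $H^{n+2}(U,A)=0$ \cite[Section 7.2.2]{HTT}. So it is $K(A,n+1)$. Its space of sections has homotopy groups $\pi_i=H^{n+1-i}(U,A)$, which vanish for $i\le n-d$.

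Thus $Y_{n+1}(U)\to Y_n(U)$ is $(n-d)$-connected, and hence so is $Y(U)\to Y_n(U)$. As this holds for all the generators, $Y\to Y_n$ is $(n-d)$-connected. Therefore $Y_\bullet$ is the Postnikov tower of $Y$. Being hypercomplete, $\widehat\cE$ is Postnikov complete by \cite[Lemma A.5]{AB}. The same argument, applied to towers of complexes, shows that $D(\cE)$ is left complete.

Finally, let $Y\to U$ be $(d-1)$-connected. Then $Y$ is the limit of its Postnikov tower $Y_\bullet$, and $Y_{d-1}=U$. We have just seen that $Y(U)\to Y_{d-1}(U)$ is surjective. So the identity of $U$ lifts to $Y$.
\end{proof}

\end{document}
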